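\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\caK}{\mathcal{K}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caS}{\mathcal{S}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rme}{\mathrm{e}}

\title{\bf Pearled patterns of all supercritical periods in the planar Functionalized Cahn-Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Pearled bilayers of the functionalized Cahn-Hilliard (FCH) equation have been constructed with amplitude $\caO(\sqrt\eps)$, near one critical period, and under a sign condition on the parameters. We remove these restrictions. For every double well and all parameter values, pearled flat bilayers of order-one amplitude exist for every period above the critical one once $\eps$ is small, uniformly as the period tends to infinity. They are local minimizers of the energy, and the range of periods is optimal among low-energy solutions. We also determine the bifurcation diagram in an $\eps$-independent neighborhood of the bilayer, and construct closed pearled rings in the whole plane for a class of wells containing all quartic ones.
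\end{abstract}

\section{The Functionalized Cahn-Hilliard equation}

Lipids and block copolymers assemble in solvent into thin bilayers and into round micelles. Between these lies the pearled bilayer, whose thickness varies periodically along its length. All three are modeled by the strong FCH free energy
\[
\mathcal F(u)=\int \frac12\left(\eps^2\Delta u-W'(u)\right)^2-\eps\left(\frac{\eta_1}{2}\eps^2|\nabla u|^2+\eta_2W(u)\right).
\]
Here $0<\eps\ll1$ and $W$ is a \emph{double well}: it is smooth, its only critical points are non-degenerate minima at $-1$ and $m>0$ and a non-degenerate maximum at $0$, and $W(-1)=0>W(m)$. The standard examples are the \emph{quartic wells} $W'(u)=c_0u(u+1)(u-m)$ with $c_0>0$, $m>1$. We measure lengths in units of $\eps$ and write $z=(x,y)\in\R^2$. With $\eta_d=\eta_1-\eta_2$ and a Lagrange multiplier $\gamma$ for the mass, equilibria solve
\begin{equation}\label{FCH}
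\left(\Delta-W''(u)+\eps\eta_1\right)\left(\Delta u-W'(u)\right)+\eps\eta_dW'(u)=\eps\gamma .
\end{equation}

Bilayers were constructed in \cite{DHPW}, and their linear pearling instability is analyzed in \cite{DHPW,KP}. The closest work to ours is that of Promislow and Wu \cite{PW}, who use spatial dynamics to construct pearled solutions when a coefficient $\alpha_0$ is positive. Their solutions have amplitude $\caO(\sqrt\eps)$ and period within $\caO(\sqrt\eps)$ of a critical value $L_*$. Their sequel \cite{PW2} treats undulations forced by a defect. Strongly pearled states are seen in computations \cite{CKP,U}, but we know of no existence proof for them.

Our construction starts from the second-order equation $\Delta u=W'(u)$, whose solutions minimize the squared term of $\mathcal F$; this viewpoint goes back to \cite{PZ}. For power nonlinearities Dancer \cite{D} found a global branch of periodic solutions of such an equation; see also \cite{AB}. We show that for every double well the corresponding solutions form a compact, isolated set. We then minimize the energy near this set, in the manner of Kohn and Sternberg \cite{KS}. No non-degeneracy is needed.

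\subsection{Pearling of Flat Bilayers at Large Amplitude}

Let $u_0(y)$ be the even solution of $u_0''=W'(u_0)$ homoclinic to $-1$. The operator $\caL_0=\partial_y^2-W''(u_0)$ has one positive eigenvalue $\lambda_0$, with eigenfunction $\psi_0>0$, $\int\psi_0^2=1$. The rest of its spectrum on even functions is strictly negative. We set
\[
L_*=2\pi/\sqrt{\lambda_0},\qquad \mu=W''(-1),\qquad g(w)=W'(w-1),\qquad w_0=u_0+1 .
\]
Let $\Sigma_L=(\R/L\Z)\times\R$ and $\Sigma_\infty=\R^2$. A function is \emph{even} if it is even in both $x$ and $y$. For $L\in(0,\infty]$, let $\caK_L$ be the set of even solutions $w\in H^2(\Sigma_L)$ of
\begin{equation}\label{second}
\Delta w=g(w)
\end{equation}
with $w_x<0$ for $0<x<L/2$ and $w_y<0$ for $y>0$. The elements of $\caK_\infty$ are radial \cite{GNN} and are called \emph{micelles}. Put $\caK=\{(L,w):w\in\caK_L\}$.

To compare different periods, let $\hat v$ equal $v$ on the strip $S_L=\{|x|\le L/2\}$, continued independently of $x$ on either side, and define
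\[
d\big((L,v),(L',v')\big)=|1/L-1/L'|+\sup|\hat v-\hat v'| .
\]
Finally, $u_-=-1+\caO(\eps)$ is the constant solution of \eqref{FCH} near $-1$. We write $J(v)$ for the energy of $u_-+v$ per period, including the multiplier term and measured relative to $u_-$; see \eqref{J}.

\begin{Theorem}[pearled flat bilayers of all supercritical periods]\label{T1}
Let $W$ be any double well, let $\eta_1,\eta_2,\gamma\in\R$, and let $L_1>L_*$. There are $\eps_0,c,C>0$ such that, for every $\eps\in(0,\eps_0]$ and every $L\in[L_1,\infty)$, equation \eqref{FCH} has a smooth even solution $u_{\rm p}=u_-+v$, $v\in H^2(\Sigma_L)$, with the following properties.
\begin{itemize}
\item[(i)] The function $v$ decays exponentially in $y$, and $u_{\rm p}(0,0)-u_{\rm p}(x,0)\ge c$ for $L/4\le x\le L/2$. In particular the minimal period is $L$.
\item[(ii)] The function $v$ is a local minimizer of $J$ in $H^2(\Sigma_L)$, with no symmetry imposed on the perturbations. Moreover $\|v\|_{H^2}\le C$ and $|J(v)|\le C\eps$.
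\item[(iii)] If $\eps_j\to0$ and $L_j\to L\in[L_1,\infty]$, then a subsequence of $(L_j,v_j)$ converges in the metric $d$ to some $(L,w)\in\caK$.
\end{itemize}
\end{Theorem}

Thus for small $\eps$ and large $L$ the pearled bilayer is a string of micelles. The threshold $L_*$ cannot be lowered in the class of solutions described by (ii).

\begin{Proposition}[optimality of the range]\label{P1}
There is a double well with the following property. Let $\eta_1,\eta_2,\gamma\in\R$ and $L<L_*$. If $u_-+v_j$ solves \eqref{FCH} with $\eps=\eps_j\to0$, $v_j$ is bounded in $H^2(\Sigma_L)$, and $J(v_j)\to0$, then $v_j$ is independent of $x$ for large $j$.
\end{Proposition}

\subsection{The Onset of Pearling}

Let $u_h(y)=u_0+\caO(\eps)$ be the even flat bilayer. Let $v_0$ be the bounded even solution of $\caL_0v_0=\gamma-\eta_dW'(u_0)$, and put $h_0=W'''(u_0)\psi_0^2$. The onset is governed by the coefficient $\alpha_0$ of \cite{PW} and by a constant $\ell_1$ that depends only on $W$:
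\begin{align}
\alpha_0&=\frac1{4\lambda_0^2}\int_\R\left(W'''(u_0)v_0-\eta_dW''(u_0)\right)\psi_0^2\,dy,\label{alpha}\\
\ell_1&=\frac1{16\lambda_0}\int_\R W''''(u_0)\psi_0^4+h_0\left[2\caL_0^{-1}+(\caL_0-4\lambda_0)^{-1}\right]h_0\,dy.\label{ell}
\end{align}
Write $L=L_*(1+\sigma)$. The \emph{amplitude} of an even $L$-periodic solution is
\[
a=\frac2L\int_{\Sigma_L}(u-u_h)\cos(2\pi x/L)\,\psi_0(y).
\]
A half-period shift changes its sign. Given $\rho,a_0,\sigma_0>0$, we call the solution \emph{weakly pearled} if $\|u-u_h\|_{H^2(\Sigma_L)}\le\rho$, $|\sigma|\le\sigma_0$ and $0<a\le a_0$.

\begin{Theorem}[the local bifurcation diagram]\label{T2}
Let $W$ be a double well and $\eta_1,\eta_2,\gamma\in\R$. There are $\rho,a_0,\sigma_0,\eps_0,C>0$ such that the following hold for $\eps\in(0,\eps_0]$. Every weakly pearled solution satisfies, uniformly on $\R^2$,
\begin{equation}\label{form}
u=u_h(y)+a\cos(2\pi x/L)\psi_0(y)+\caO(a^2+a\eps).
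\end{equation}
\begin{itemize}
\item[(i)] If $\alpha_0>0$, there are exactly two of them for each $a\in(0,a_0]$. They form two smooth curves, with
\[
\sigma_\pm=2\ell_1a^2\pm\sqrt{\ell_1^2a^4+\alpha_0\eps}+\caO(a^4+\eps).
\]
\item[(ii)] If $\alpha_0<0$ and $\ell_1\ne0$, there is $a_\eps>0$ with $a_\eps^2=\sqrt{|\alpha_0|\eps}/|\ell_1|+\caO(\eps)$ such that there are none for $a<a_\eps$, one for $a=a_\eps$, and two for each $a\in(a_\eps,a_0]$.
\item[(iii)] If $\ell_1>0$, put $\sigma_\eps=-\sqrt{\alpha_0\eps}$ when $\alpha_0\ge0$, and $\sigma_\eps=\sqrt{3|\alpha_0|\eps}$ when $\alpha_0<0$. A pearled solution of minimal period $L_*(1+\sigma)$ exists for every $\sigma\in[\sigma_\eps+C\eps,\infty)$, and no weakly pearled solution has $\sigma\le\sigma_\eps-C\eps$.
\item[(iv)] If $\ell_1<0$, Theorem \ref{T1} holds with $L_1=L_*$.
\end{itemize}
\end{Theorem}

The family in \cite[Theorem 1]{PW} is the portion $a=\caO(\sqrt\eps)$ of (i). The arXiv version of that theorem also assumes that a coefficient $\beta_0$, attached to the modes odd in $y$, is nonzero. We show in Appendix \ref{A1} that $\beta_0$ always vanishes, so this hypothesis has to be removed. The well of Proposition \ref{P1} has $\ell_1>0$, as do the quartic wells with $m$ large.

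\subsection{Pearling of Circular Bilayers}

The circular bilayers of \cite[Theorem 2]{PW} are posed on a strip in which the radial variable runs over all of $\R$. We construct solutions on $\R^2$ itself. The \emph{bead mass} of $w\in\caK_L$ is $M(w)=\int_{\Sigma_L}w$. A number $M_0$ is \emph{admissible} if it is the bead mass of some element of $\caK$, is not the mass of a micelle, and differs from $L_*\int_\R w_0\,dy$.

\begin{Theorem}[pearled rings]\label{T3}
Let $W$ be a double well, $M_0$ admissible, $\eta_1,\eta_2\in\R$ and $\delta>0$. There are $\eps_0,n_0,K>0$ such that, for every $\eps\in(0,\eps_0]$ and every integer $n\ge n_0$, equation \eqref{FCH} has a smooth solution $u$ on $\R^2$ for some $\gamma$ with $|\gamma|\le K(1+\eps^{-1}n^{-2})$. In polar coordinates $u$ is even and $2\pi/n$-periodic in $\vartheta$, it tends to $u_-$ exponentially as $r\to\infty$, and
\[
\sup_{r,\vartheta}\left|u-u_--w\left(\tfrac{nL\vartheta}{2\pi},\,r-R\right)\right|\le\delta,\qquad\left|\tfrac{2\pi R}{n}-L\right|\le\delta,
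\]
for some $R>0$ and some $(L,w)\in\caK$ with $M(w)=M_0$.
\end{Theorem}

\begin{Proposition}[quartic wells]\label{P2}
For every quartic well the admissible masses contain an open interval.
\end{Proposition}

Rings of order-one radius in the original variables have $n\sim1/\eps$, and for them $\gamma$ is bounded.

We do not prove uniqueness in Theorem \ref{T1}, stability against perturbations of longer period, or stability of the rings. When $\ell_1=0$, a window of periods of width $o(1)$ about $L_*$ is not fully decided. We have not shown that every double well has an admissible mass.

\section{Pearling of the Flat Bilayer}

Section \ref{ss1} sets up the energy, and Section \ref{ss2} studies the set $\caK$. Theorem \ref{T1} is proved in Section \ref{ss3}, Theorem \ref{T2} in Section \ref{ss4}, and Proposition \ref{P1} in Section \ref{ss5}. Throughout, $\nu=\sqrt\mu$.

\subsection{The energy}\label{ss1}

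Put $p=(p_1,p_2,p_3)=\eps(\eta_1,\eta_2,\gamma)$. The far-field state $u_-$ is the root $b=-1+p_3/\mu^2+\caO(|p|^2)$ of $(W''(b)-p_2)W'(b)=p_3$. Define
\[
g_p(v)=W'(b+v)-W'(b),\qquad Q_p(v)=W'(b)g_p(v)-p_2\left(W(b+v)-W(b)\right)-p_3v,
\]
so that $g_0=g$, $Q_0\equiv0$ and $Q_p(0)=Q_p'(0)=0$. After dropping the exact term $W'(b)\Delta v$, the energy is
\begin{equation}\label{J}
J_p(v)=\int\frac12\left(\Delta v-g_p(v)\right)^2-\frac{p_1}2|\nabla v|^2+Q_p(v).
\end{equation}
It is smooth in $p$ and $v\in H^2(\Sigma_L)$, and its Euler--Lagrange equation is \eqref{FCH} for $u=b+v$. We have $J_0(v)=\frac12\|A(v)\|_2^2$, where $A(v)=\Delta v-g(v)$. The second variation is
\begin{equation}\label{Hess}
J_p''(v)(\phi,\phi)=\int\left(\Delta\phi-g_p'(v)\phi\right)^2-g_p''(v)\left(\Delta v-g_p(v)\right)\phi^2-p_1|\nabla\phi|^2+Q_p''(v)\phi^2 .
\end{equation}
We use the norm $\|v\|=\|(\Delta-\mu)v\|_2$. It is equivalent to the $H^2$ norm and controls $\sup|v|$, uniformly for $L$ bounded below. With constants depending on a bound for $\sup|v|$,
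\begin{gather}
|\partial_p^\beta J_p(v)|\le C\|v\|^2\qquad(|\beta|=1,2),\label{dp}\\
J_p''(v)(\phi,\phi)=\|(\Delta-g'(v))\phi\|_2^2+\caO\big((|p|+\|A(v)\|_2)\|\phi\|^2\big).\label{Hess2}
\end{gather}

\begin{Lemma}\label{L1}
There are $\theta,p_0>0$, with $|g'-\mu|\le\mu/2$ on $[-\theta,\theta]$, such that the following hold for $|p|\le p_0$. For a compact set $B\subset\Sigma_L$, let $\mathcal A_B$ be the set of $v\in H^2(\Sigma_L)$ with $|v|\le m+2$ everywhere and $|v|\le\theta$ off $B$.
\begin{itemize}
\item[(a)] $J_p(v)\ge\frac14\|v\|^2-C|B|$ on $\mathcal A_B$.
\item[(b)] $J_p$ is weakly sequentially lower semicontinuous on $\mathcal A_B$.
\item[(c)] Critical points of $J_p$ in $\mathcal A_B$ are smooth and decay exponentially.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Write $\Delta v-g_p(v)=X-Y$ with $X=(\Delta-\mu)v$ and $|Y|\le C(|p|+|v|)|v|$. Then $\frac12(X-Y)^2\ge\frac13X^2-Y^2$ and $\|Y\|_2^2\le C(\theta+p_0)^2\|v\|^2+C|B|$. The other terms of \eqref{J} are $\caO(p_0\|v\|^2)$.

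(b) Let $v_j=v+\phi_j\in\mathcal A_B$ with $\phi_j\rightharpoonup0$. Then $\phi_j\to0$ uniformly on $B$, $|\phi_j|\le2\theta$ off $B$, and $\int|\Delta v|\phi_j^2\to0$. So \eqref{Hess} gives, uniformly in $t\in[0,1]$,
\[
J_p''(v+t\phi_j)(\phi_j,\phi_j)\ge\left(1-C(\theta+p_0)\right)\|\phi_j\|^2-o(1)\ge-o(1).
\]
Since $J_p'(v)\phi_j\to0$, Taylor's formula gives the claim.

(c) The function $f=\Delta v-g_p(v)$ solves $\Delta f=g_p'(v)f-p_1\Delta v-Q_p'(v)\in L^2$, and bootstrapping puts $v$ in every $H^k$. Hence $\omega=|v|+|\nabla v|+|\Delta v|$ tends to zero at infinity. The equation gives $|(\Delta-\mu)^2v|\le C(|p|+\omega)\omega$. Inverting, $\omega\le k*[(|p|+\omega)\omega]$ for a fixed kernel $k\ge0$ with $\int k\,\rme^{\nu|z|/2}<\infty$. Let $\chi_N=\min(N,\rme^{\nu|y|/2})$, with $|z|$ in place of $|y|$ if $L=\infty$. For $p_0$ small we obtain $\sup\chi_N\omega\le C(v)+\frac12\sup\chi_N\omega$. Let $N\to\infty$.
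\end{proof}

Compactness comes from the following inequality. If $0\le\chi\le1$ is smooth and $|q-\mu|\le\mu/2$ on its support, then
\begin{equation}\label{tail}
\|\chi\phi\|\le2\|\Delta\phi-q\phi\|_2+C\sup\left(|\nabla\chi|+|\Delta\chi|\right)\|\phi\| .
\end{equation}
Indeed $(\Delta-\mu)(\chi\phi)=\chi(\Delta\phi-q\phi)+(q-\mu)\chi\phi+2\nabla\chi\cdot\nabla\phi+\phi\Delta\chi$, and $\mu\|\chi\phi\|_2\le\|\chi\phi\|$.

\begin{Lemma}\label{L2}
Let $L_j\to L\in(0,\infty]$ and let $\phi_j$ be bounded in $H^2(\Sigma_{L_j})$. Suppose that $q_j$ is uniformly bounded, that $|q_j-\mu|\le\mu/2$ on $S_{L_j}$ outside a fixed disc, and that $\|\Delta\phi_j-q_j\phi_j\|_2\to0$. Then there is $\phi\in H^2(\Sigma_L)$ such that, along a subsequence, $\hat\phi_j\to\hat\phi$ uniformly and $\phi_j1_{S_{L_j}}\to\phi1_{S_L}$ in $L^2$. If also $\|\phi_j\|=1$ and $q_j\to q$ locally uniformly, then $\phi\ne0$ and $\Delta\phi=q\phi$.
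\end{Lemma}

\begin{proof}
Local convergence follows from Rellich's theorem. Apply \eqref{tail} with a cutoff that vanishes for $|y|\le T/2$ and equals $1$ for $|y|\ge T$; if $L=\infty$, use $|z|$ on $S_{L_j}$ instead of $|y|$. The tails have norm at most $o(1)+C/T$, which gives both convergences. The last claim follows from $\|\phi_j\|\le o(1)+C\|\phi_j\|_2$.
\end{proof}

\subsection{Periodic solutions of the second-order equation}\label{ss2}

By the maximum principle, a nonzero $H^2$ solution of \eqref{second} satisfies $0<w<1+m$. It is symmetric about some line $y=y_0$, with $w_y<0$ for $y>y_0$. This is \cite[Theorem 2]{FMR} for $L<\infty$ and \cite{GNN} for $L=\infty$.

If $w\in\caK_L$, then $w_x$ and $w_y$ are Dirichlet eigenfunctions of $-\Delta+g'(w)$ of one sign, on $\{0<x<L/2\}$ and $\{y>0\}$ respectively. They are therefore ground states, and ground states are simple. Hence
\begin{equation}\label{kernel}
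\text{an element of $\ker(\Delta-g'(w))$ that is odd in $x$ (in $y$) is a multiple of $w_x$ (of $w_y$).}
\end{equation}

\begin{Lemma}\label{L3}
The periods of elements of $\caK$ are bounded away from zero. For each $k$ there is $C_k$ with $|D^kw|\le C_k\rme^{-\nu|z|/2}$ on $S_L$ for all $(L,w)\in\caK$.
\end{Lemma}

\begin{proof}
The first claim follows from $(2\pi/L)^2\int w_x^2\le\int|\nabla w_x|^2=-\int g'(w)w_x^2$.

We claim that there is $R$ with the following property. If $0\le w\le1+m$ solves \eqref{second} on $\R^2$, and $\Delta\varphi=g'(w)\varphi$ has a positive solution on the disc $B_R(z)$, then $w(z)\ne\theta$. Otherwise Harnack's inequality and compactness give such a pair $(w,\varphi)$ on all of $\R^2$, with $w(0)=\theta$. We now argue as in \cite{GG,BCN}. The quotient $f=w_x/\varphi$ solves $\nabla\cdot(\varphi^2\nabla f)=0$ and $\varphi f$ is bounded, so $f$ is constant by the Liouville theorem \cite[Theorem 1.8]{BCN}. The same holds for $w_y/\varphi$. Since $g(\theta)\ne0$, $w$ is not constant, so it is a strictly monotone function of one linear variable. It then joins two critical points of $W$ at the same level. This is impossible because $W(m)<W(-1)<W(0)$.

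Let $w\in\caK_L$. Taking $\varphi=-w_y$ and using the decay in $y$, we find $w<\theta$ for $|y|\ge R$. If $L\ge4R$, then $\varphi=-w_x$ gives $w<\theta$ on the line $x=R$, and hence for $R\le x\le L-R$. Where $w\le\theta$ we have $\Delta w\ge\mu w/2$. Comparison with exponentials in $y$ and in $x$ gives $w\le C\rme^{-\nu\max(|x|,|y|)/\sqrt2}$ on $S_L$. Interior estimates bound the derivatives.
\end{proof}

\begin{Lemma}\label{L4}
The set $\overline\caK=\caK\cup\{(L_*,w_0)\}$ is compact in the metric $d$, and $M$ is continuous on it. Each point of $\caK$ has a $d$-neighborhood in which every even $H^2$ solution of \eqref{second} belongs to $\caK$.
\end{Lemma}

\begin{proof}
By Lemma \ref{L3}, any sequence $(L_j,w_j)\in\caK$ has a subsequence converging, together with its masses, to an even solution $(L,w)$. We have $w(0)\ge1$, since $g(w_j(0))\le0$. Either $w\in\caK_L$, or $w_x\equiv0$ by the strong maximum principle. In the second case $L<\infty$ and $w=w_0$. The lowest Dirichlet eigenvalue of $-\Delta+g'(w_j)$ on $\{0<x<L_j/2\}$ is $0$, and it converges to $(2\pi/L)^2-\lambda_0$. So $L=L_*$.

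Now let even solutions $(L_j,v_j)$ converge to $(L,w)\in\caK$. The convergence holds in $C^2_{\rm loc}$, and $g'(v_j)>0$ on $S_{L_j}$ outside a fixed disc $D$. By Hopf's lemma $w_{xx}<0$ on $x=0$, and $w_{xx}>0$ on $x=L/2$ if $L<\infty$. Hence $\partial_xv_j<0$ on $\overline D\cap\{0<x<L_j/2\}$ for large $j$. The maximum principle extends this inequality to the rest of the strip. Monotonicity in $y$ is automatic, so $v_j\in\caK_{L_j}$.
\end{proof}

To study the point $(L_*,w_0)$ we set $\xi=2\pi x/L$, so that $\Delta=\lambda_0(1+\sigma)^{-2}\partial_\xi^2+\partial_y^2$. We use the inner product $\langle f_1,f_2\rangle=\frac1\pi\int_{\Sigma_{2\pi}}f_1f_2$. At $\sigma=0$ the even kernel of $\Delta-g'(w_0)$ is spanned by the unit vector $\varphi_*=\psi_0\cos\xi$, and $(\partial_\sigma\Delta)\varphi_*=2\lambda_0\varphi_*$. By the Crandall--Rabinowitz theorem \cite{CR}, the even solutions near $(L_*,w_0)$, other than $w_0$, form a smooth curve
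\begin{equation}\label{CRcurve}
w=w_0+a\varphi_*+\caO(a^2),\qquad a=\langle w-w_0,\varphi_*\rangle,\qquad\sigma=\ell(a^2),\qquad\ell(0)=0.
\end{equation}
Here $\sigma$ is even in $a$ because of the half-period shift. Appendix \ref{A1} shows that $\ell'(0)=\ell_1$. Since $w_\xi/a\to-\psi_0\sin\xi$ in $C^1_{\rm loc}$, the argument of Lemma \ref{L4} places the curve in $\caK$ for small $a>0$.

\begin{Lemma}\label{L5}
There is a connected set $\mathcal C\ni(L_*,w_0)$, consisting of elements of $\overline\caK$ and their half-period shifts, on which $L$ is finite and unbounded. In particular $\caK_L\ne\emptyset$ for every $L>L_*$.
\end{Lemma}

\begin{proof}
We follow Dancer's scheme \cite{D}. Let $E$ be the space of even continuous functions on $\Sigma_{2\pi}$ with norm $\sup\rme^{\nu|y|/2}|w|$. Write \eqref{second} as
\[
w=(\mu-\Delta)^{-1}(\mu w-g(w)).
\]
The right side is compact on $E$, because $\mu w-g(w)=\caO(\rme^{-\nu|y|})$ and the resolvent maps such functions to functions that are $\caO(\rme^{-3\nu|y|/4})$ together with their gradients. Its derivative at $w_0$ has as many eigenvalues above $1$ as $\Delta-g'(w_0)$ has positive eigenvalues on even functions. This number increases by one at $L_*$, so the Leray--Schauder index of $w_0$ changes there.

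Let $\mathcal C$ be the component of $(L_*,w_0)$ in the closure of the set of solutions with $w\ne w_0$. By Rabinowitz's theorem \cite[Theorem II.3.3]{K}, either $(\log L,w)$ is unbounded on $\mathcal C$, or $\mathcal C$ contains $(L,w_0)$ for some $L\neq L_*$. By Lemma \ref{L4} and \eqref{CRcurve}, the elements of $\overline\caK$ with $L<\infty$, together with their shifts, form an open and closed subset of that closure. This subset therefore contains $\mathcal C$, which excludes the second alternative. By Lemma \ref{L3}, the first can occur only through $L\to\infty$.
\end{proof}

\subsection{Construction of the pearled solutions}\label{ss3}

\begin{proof}[Proof of Theorem \ref{T1}]
The set $\caK'=\{(L,w)\in\caK:L\ge L_1\}$ is compact, and it contains an element of each period $L\ge L_1$. For such $L$ let
\[
\caN_L=\left\{v\in H^2(\Sigma_L)\text{ even}:\ d\big((L,v),\caK'\big)\le\rho\right\}.
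\]
By Lemma \ref{L4} we may fix $\rho$ so small that every solution of \eqref{second} in $\caN_L$ belongs to $\caK_L$.

Choose $R_0$ so that the bound on $w$ in Lemma \ref{L3} is below $\theta/2$ for $|z|\ge R_0$. We also require $\rho\le\min(\theta/2,1/(4R_0))$. If $L\ge4R_0$, then every period $L'$ with $|1/L-1/L'|\le\rho$ is at least $2R_0$. It follows that $\caN_L\subset\mathcal A_B$ with $B=S_L\cap[-2R_0,2R_0]^2$.

\emph{Existence.} The set $\caN_L$ is weakly sequentially closed, since $\caK'$ is compact. By Lemma \ref{L1}, $J_p$ has a minimizer $v$ on it. Comparison with an element of $\caK_L$ gives $J_p(v)\le C\eps$. Lemma \ref{L1}(a) and \eqref{dp} then yield, uniformly in $L$,
\[
\|v\|\le C,\qquad\|A(v)\|_2^2\le C\eps,\qquad|J_p(v)|\le C\eps .
\]
Let $\eps_j\to0$ and $L_j\to L\in[L_1,\infty]$. By Lemma \ref{L2} with $q_j=g(v_j)/v_j$, a subsequence of the minimizers converges in $d$ to a solution $w\in\caN_L$ of \eqref{second}. Hence $w\in\caK_L$, which proves (iii).

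Consequently $d((L,v),\caK')\le\rho/2$ for all $L\ge L_1$ once $\eps$ is small. So $v$ is an interior point of $\caN_L$. It is critical among even functions, and by symmetry it solves \eqref{FCH}.

The decay in (i) is Lemma \ref{L1}(c). The lower bound in (i) follows from (iii), because every limit $w$ is strictly decreasing in $x$ on $[0,L/2]$ and tends to zero if $L=\infty$. A period $L/k$ with $k\ge2$ would have a multiple in $[L/4,L/2]$, so the minimal period is $L$.

\emph{Local minimality.} Let $Y$ be the space of $\phi\in H^2(\Sigma_L)$ that are $L^2$-orthogonal to all even functions and to $v_x,v_y$. We claim that $J_p''(v)\ge c\|\cdot\|^2$ on $Y$ for small $\eps$, uniformly in $L$. If not, \eqref{Hess2} and Lemma \ref{L2} produce $w\in\caK_L$ and a nonzero $\phi\in\ker(\Delta-g'(w))$ that is orthogonal to even functions and to $w_x,w_y$. Such a $\phi$ is the sum of a kernel element odd in $x$ and one odd in $y$. This contradicts \eqref{kernel}.

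Let $\tilde v$ be close to $v$ in $H^2$. By the implicit function theorem, a small translation makes $\tilde v$ orthogonal to $v_x$ and $v_y$. Then $\tilde v=v_e+\phi$, with $v_e\in\caN_L$ even and close to $v$, and with $\phi\in Y$ small. By symmetry $J_p'(v_e)\phi=0$. Taylor's formula and the claim give $J_p(\tilde v)\ge J_p(v_e)\ge J_p(v)$.
\end{proof}

\subsection{Reduction near the critical period}\label{ss4}

\begin{proof}[Proof of Theorem \ref{T2}]
We work in the variable $\xi$, with the energy $\frac2LJ_p$ on even functions. At $v=w_0$, $\sigma=\eps=0$, its Hessian is $(\Delta-g'(w_0))^2$, which is coercive on $\varphi_*^\perp$. Write $v=w_0+a\varphi_*+\phi$ with $\phi\perp\varphi_*$. The implicit function theorem gives a unique small critical point $\phi(a,\sigma,\eps)$ in the variable $\phi$. The nearby even solutions of \eqref{FCH} correspond exactly to the critical points in $a$ of the reduced energy $\Phi(a,\sigma,\eps)$.

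By uniqueness, $a=0$ gives an $x$-independent solution, which is the bilayer $u_h$. At $\eps=0$, $\varphi_*$ is an eigenfunction of the Hessian at $w_0$ for every $\sigma$. Hence $\phi_a(0,\sigma,\eps)=\caO(\eps)$, which proves \eqref{form}.

The half-period shift makes $\Phi$ even in $a$. With $s=a^2$ we may therefore write
\[
\Phi(a,\sigma,\eps)-\Phi(0,\sigma,\eps)=2\lambda_0^2\,s\,H(s,\sigma,\eps),
\]
where $H$ is smooth near the origin. At $\eps=0$ we have $\Phi\ge0$, with equality at $a=0$ and on the curve \eqref{CRcurve}. So for $s\ge0$ the function $H(s,\cdot,0)$ vanishes to second order at $\ell(s)$, and
\[
H=H_1(s,\sigma)\,(\sigma-\ell(s))^2-\eps H_2(s,\sigma,\eps)
\]
with $H_1,H_2$ smooth. Since $\Phi_{aa}(0,\sigma,0)=\lambda_0^2(1-(1+\sigma)^{-2})^2$, we have $H_1(0)=1$.

Equation \eqref{FCH} gives $u_h''-W'(u_h)=\eps v_0+\caO(\eps^2)$, and $\Delta\varphi_*=W''(u_0)\varphi_*$ at $\sigma=0$. Using $\phi_a=\caO(\eps)$ and \eqref{Hess}, we find
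\[
\Phi_{aa}(0,0,\eps)=-\eps\int_\R\left(W'''(u_0)v_0-\eta_dW''(u_0)\right)\psi_0^2\,dy+\caO(\eps^2).
\]
Thus $H_2(0)=\alpha_0$.

Weakly pearled solutions are the roots of $\partial_s(sH)=0$ with $0<s\le s_0=a_0^2$. Dividing by $\partial_s(sH_1)$ and writing $h=\sigma-\ell(s)$, this equation becomes
\begin{equation}\label{F}
F:=h^2-2sB_1h-\eps B_2=0,
\end{equation}
where $B_1,B_2$ are smooth in $(s,\sigma,\eps)$ with $B_1(0)=\ell_1$ and $B_2(0)=\alpha_0$. In particular
\begin{equation}\label{F2}
F=(\sigma-\ell_1s)(\sigma-3\ell_1s)-\alpha_0\eps+\caO\left(|(s,\sigma)|^3+\eps|(s,\sigma)|+\eps^2\right).
\end{equation}
Choose $\sigma_0$, then $s_0$, then $\eps_0$ small. Then $F$ is strictly convex in $\sigma$ and positive at $\sigma=\pm\sigma_0$.

(i) Here $F<0$ at $h=0$, so for each $s$ there are exactly two roots, both simple. They satisfy $h=sB_1\pm\sqrt{s^2B_1^2+\eps B_2}$. Hence $\sigma=\caO(s+\sqrt\eps)$, and substituting this into $B_1,B_2$ gives the expansion.

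(ii) The function $\min_\sigma F=-\ell_1^2s^2+|\alpha_0|\eps+\caO(s^3+\eps s+\eps^2)$ is smooth and strictly concave in $s$. It is positive at $0$ and negative at $s_0$. Its unique zero is $a_\eps^2$, and the count follows.

(iii) Now $F$ is also strictly convex in $s$, with minimum at $s_*=2\sigma/(3\ell_1)+\caO(\sigma^2+\eps)$. Up to errors $\caO(|\sigma|^3+\eps|\sigma|+\eps^2)$,
\[
F|_{s=0}=\sigma^2-\alpha_0\eps,\qquad F|_{s=s_*}=-\sigma^2/3-\alpha_0\eps .
\]
If $\sigma\le\sigma_\eps-C\eps$, then $F|_{s=0}>0$, and either $s_*<0$ or $F|_{s=s_*}>0$. So there is no positive root.

If $\sigma_\eps+C\eps\le\sigma\le\ell_1s_0/2$, then either $F|_{s=0}<0$, or $0<s_*<s_0$ and $F|_{s=s_*}<0$. Also $F|_{s=s_0}>0$ by \eqref{F2}. So there is a root in $(0,s_0)$, and the solution has minimal period $L$ because $a\ne0$. Theorem \ref{T1} with $L_1=L_*(1+\ell_1s_0/2)$ supplies all larger periods.

(iv) By \eqref{CRcurve}, all elements of $\caK$ near $(L_*,w_0)$ have $L<L_*$. Hence $\{(L,w)\in\caK:L\ge L_*\}$ is compact. Letting $L\downarrow L_*$ shows that $\caK_{L_*}\ne\emptyset$. The proof of Theorem \ref{T1} now applies with $L_1=L_*$.
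\end{proof}

\subsection{Optimality of the range of periods}\label{ss5}

\begin{proof}[Proof of Proposition \ref{P1}]
For $m\ge2$ choose a double well with $g(w)=w-w^2$ on $[0,m]$ and $w-w^2\le g(w)<0$ on $[m,1+m)$. Then $\lambda_0=5/4$ and $L_*=4\pi/\sqrt5$.

We first bound the positive solutions $w\in H^2(\Sigma_L)$ of \eqref{second}, for $L\le L_*$, independently of $m$. The solution of $\omega''=\omega-\omega^2$ with $\omega(0)=2$, $\omega'(0)=0$ first vanishes at some $\pm T_0$. Suppose that $w>2$ on a band $|y-y_0|\le T_0$. Sliding $\omega(y-t)$ and using the strong maximum principle would give $w>2$ everywhere, which is false. So $\inf_Dw\le2$ on the disc $D$ of radius $T_0+L_*$ about a maximum point of $w$.

Since $\Delta w\le w$, the weak Harnack inequality in the plane \cite[Theorem 8.18]{GT} bounds $\|w\|_{L^4(D)}$. Since $|\Delta w|\le w+w^2$, the elliptic estimate then gives $\max w\le N_0$, an absolute constant. Fix $m\ge N_0$, so that $\Delta w=w-w^2$.

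Dolbeault, Esteban and Loss \cite[Corollary 1.3]{DEL} proved that the positive $H^1$ solutions of $-\Delta\varphi+\Lambda\varphi=\varphi^2$ on $\Sigma_{2\pi}$ are independent of $x$ when $\Lambda\le4/5$. After rescaling, this condition reads $L\le L_*$. Hence the only $H^2$ solutions of \eqref{second} on $\Sigma_L$ are $0$ and the translates of $w_0$.

Now let $v_j$ be as in the statement. By \eqref{dp}, $\|A(v_j)\|_2\to0$. By compactness, on bands of any fixed width $v_j$ is within $o(1)$ of $0$ or of a translate of $w_0$, uniformly in the position of the band. The function $\phi=\partial_xv_j$ has zero mean in $x$. Localizing in $y$ with a partition $\sum\chi_i^2=1$ of scale $T$ gives
\[
\int|\nabla\phi|^2+g'(v_j)\phi^2\ge\left((2\pi/L)^2-\lambda_0-CT^{-2}-o(1)\right)\|\phi\|_2^2 .
\]
The coefficient is positive for $T$ and $j$ large. On the other hand, $\phi$ lies in the kernel of $J_p''(v_j)$. By \eqref{Hess2} and the elliptic estimate, $\|(\Delta-g'(v_j))\phi\|_2=o(1)\|\phi\|_2$. Hence $\phi=0$.
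\end{proof}

\section{Pearling of the Circular Bilayer}

On a circle the radius is free, and with it the bead spacing. We select the spacing through the bead mass, by maximizing over the multiplier $\gamma$ with a quadratic penalty. This is a form of the augmented Lagrangian method \cite{H}.

Put $\mathcal M(v)=\int(v-g(v)/\mu)$. The integrand is $\caO(v^2)$, and $\mathcal M=M$ on $\caK$ because $\int g(w)=0$ there. Differentiating \eqref{J} at $p=0$ gives
\[
\partial_{p_3}J_p(v)\big|_{p=0}=-\mathcal M(v)-\mu^{-2}\int A(v)\,(g'(v)-\mu).
\]
With \eqref{dp} and Young's inequality we obtain
\begin{equation}\label{expand}
\left|J_p(v)-J_0(v)+p_3\mathcal M(v)\right|\le\tfrac12J_0(v)+C\left(|p_1|+|p_2|+p_3^2\right)\|v\|^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1: the constraint set.} By Lemma \ref{L4} and admissibility, $\caS=\{(L,w)\in\caK:M(w)=M_0\}$ is nonempty and compact, and its periods are bounded. Near $\caS$ we replace $d$ by
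\[
d'\big((L,v),(L',v')\big)=|L-L'|+\sup|v(Lx,y)-v'(L'x,y)|,
\]
which gives the same convergence to points of $\caS$.

Fix $\rho\le\min(\delta,\theta)/2$, also less than half of each period in $\caS$, so small that the following holds.
\begin{quote}
$(*)$ Every $H^2$ solution of \eqref{second} that is even in $x$ and within $d'$-distance $2\rho$ of $\caS$ is a $y$-translate of an element of $\caK$.
\end{quote}
This is possible by Lemma \ref{L4}. Indeed, if such solutions converge to a point of $\caS$, then their axes of symmetry tend to $y=0$, so their recenterings converge too.

Let $X_n$ be the space of functions in $H^2(\R^2)$ that are even and $2\pi/n$-periodic in $\vartheta$. Let $\chi$ be a cutoff equal to $1$ on $[-\frac18,\frac18]$ and supported in $(-\frac14,\frac14)$. For $(L,w)\in\caS$ define
\[
w^{n,R}=\chi\left(\tfrac{r-R}R\right)w\left(\tfrac{nL\vartheta}{2\pi},r-R\right).
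\]
Let $\caN_n$ be the set of $v\in X_n$ such that
\begin{equation}\label{Nn}
\sup|v-w^{n,R}|\le\rho\quad\text{and}\quad|2\pi R/n-L|\le\rho\qquad\text{for some }R>0,\ (L,w)\in\caS .
\end{equation}
This set is weakly sequentially closed. Each $v\in\caN_n$ satisfies $|v|\le\theta$ outside an annulus about $r=R$ of fixed width, whose area is $\caO(n)$.

\emph{Step 2: the penalized energy.} Let $\tau=\eps+n^{-2}$, let $K\ge1$ be chosen below, and assume that $K^2\tau$ is small. Put $p(t)=(\eps\eta_1,\eps\eta_2,K\tau t)$ and
\[
I(v)=\max_{|t|\le1}\left\{J_{p(t)}(v)+nK\tau\left(M_0t-\tfrac12t^2\right)\right\}.
\]
By Lemma \ref{L1}, $I$ is weakly lower semicontinuous on $\caN_n$, and $I(v)\ge J_{p(0)}(v)\ge\frac14\|v\|^2-Cn$. So $I$ has a minimizer $v$ on $\caN_n$.

In this step the constants $C$ do not depend on $K$. Let $\Theta(\zeta)=\max_{|t|\le1}(\zeta t-t^2/2)$, so that $\frac12\min(\zeta^2,1)\le\Theta(\zeta)\le\frac12\zeta^2$. By \eqref{expand}, every $f\in\caN_n$ satisfies
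\begin{equation}\label{I}
\left|I(f)-J_0(f)-nK\tau\,\Theta\big(M_0-\mathcal M(f)/n\big)\right|\le\tfrac12J_0(f)+C\tau\|f\|^2 .
\end{equation}
Test with $f=w^{n,R}$ and $R=nL/2\pi$. In the coordinates $x=R\vartheta$, $y=r-R$,
\[
\Delta=\partial_y^2+\frac{\partial_y}{R+y}+\frac{R^2\,\partial_x^2}{(R+y)^2}.
\]
Lemma \ref{L3} gives $\|f\|^2\le Cn$, $J_0(f)\le C/n$ and $\mathcal M(f)=nM_0+\caO(1)$. Hence $I(v)\le Cn\tau$. The coercivity bound and \eqref{I} now yield, for $K$ large,
\begin{equation}\label{bounds}
\|v\|^2\le Cn,\qquad\|A(v)\|_2^2\le Cn\tau,\qquad|\mathcal M(v)/n-M_0|\le C/\sqrt K .
\end{equation}
By compactness of $\overline\caK$, we may fix $K$ so large that every element of $\overline\caK$ with $|M-M_0|\le C/\sqrt K$ lies within $d'$-distance $\rho/2$ of $\caS$.

\emph{Step 3: the limit profile.} Consider minimizers $v_j$ along any sequence $\eps\to0$, $n\to\infty$, with radii $R_j$ as in \eqref{Nn}. Pass to a subsequence with $2\pi R_j/n\to L'$, and use the coordinates $x=nL'\vartheta/2\pi$, $y=r-R_j$. By \eqref{bounds}, a further subsequence converges locally uniformly to a solution $w'\in H^2(\Sigma_{L'})$ of \eqref{second}. This solution is even in $x$, and $d'((L',w'),\caS)\le2\rho$.

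Let $\chi_T$ be a radial cutoff that vanishes for $|y|\le T/2$ and equals $1$ for $|y|\ge T$. For large fixed $T$, \eqref{tail} gives
\begin{equation}\label{ringtail}
\|\chi_Tv_j\|^2\le n\left(o(1)+CT^{-2}\right).
\end{equation}
It follows that $\mathcal M(v_j)/n\to\mathcal M(w')$. A unit disc centered in $r\ge R_j/2$ has at least $cn$ disjoint images under the rotations by multiples of $2\pi/n$. So \eqref{ringtail} and Sobolev's inequality show that $v_j-w'\to0$ uniformly on $r\ge R_j/2$.

Near the origin we use minimality. By \eqref{ringtail}, the squared $H^2$ norm of $v_j$ on $R_j/2\le r\le3R_j/4$ is $o(n)$. Hence it is $o(1)$ on one of the annuli of unit width in this region. Let $\chi_j$ be a radial cutoff that rises from $0$ to $1$ across that annulus. Then $\chi_jv_j\in\caN_n$, since $w^{n,R}$ vanishes for $r\le3R/4$. Uniformly in $|p|\le p_0$,
\[
J_p(v_j)=J_p(\chi_jv_j)+J_p\big((1-\chi_j)v_j\big)+o(1).
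\]
Lemma \ref{L1}(a) with $B=\emptyset$ gives
\[
I(v_j)\ge I(\chi_jv_j)+\tfrac14\|(1-\chi_j)v_j\|^2-o(1).
\]
Since $v_j$ is a minimizer, $\|(1-\chi_j)v_j\|\to0$. So $v_j\to0$ uniformly on $r\le R_j/2$.

\emph{Step 4: the constraint is inactive.} By $(*)$, $w'(\cdot,\cdot+y_0)\in\caK_{L'}$ for some $y_0$. By \eqref{bounds} and the choice of $K$, this function is within $d'$-distance $\rho/2$ of some $(L,w)\in\caS$. Step 3 then gives
\[
\sup|v_j-w^{n,R_j+y_0}|\le\rho/2+o(1),\qquad|2\pi(R_j+y_0)/n-L|\le\rho/2+o(1).
\]
The sequence was arbitrary. Hence for $\eps\le\eps_0$ and $n\ge n_0$ the minimizer $v$ is an interior point of $\caN_n$.

By \eqref{dp} and \eqref{bounds}, the expression maximized in $I(v)$ has second $t$-derivative at most $CnK^2\tau^2-nK\tau<0$. Its maximum point $t_*$ is therefore unique. A maximum of a smooth family with a unique maximum point has the directional derivatives of the maximizing member. So $J_{p(t_*)}'(v)$ vanishes on $X_n$, and by symmetry on $H^2(\R^2)$.

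Thus $u=b+v$ solves \eqref{FCH} with $\eps\gamma=K\tau t_*$. Smoothness and decay follow from Lemma \ref{L1}(c). The stated estimates follow from \eqref{Nn}, since the cutoff changes $w$ by an amount exponentially small in $n$.
\end{proof}

\section{Appendix}

\subsection{The coefficients $\beta_0$ and $\ell_1$}\label{A1}

The coefficient $\beta_0$ of \cite{PW} is \eqref{alpha} with $\psi_0$ replaced by a multiple of $u_0'$. Differentiating $\caL_0u_0'=0$ gives $\caL_0u_0''=W'''(u_0)(u_0')^2$. Therefore
\[
\int W'''(u_0)v_0(u_0')^2=\int u_0''\,(\gamma-\eta_du_0'')=-\eta_d\int(u_0'')^2=\eta_d\int u_0'''u_0'=\eta_d\int W''(u_0)(u_0')^2,
\]
and $\beta_0=0$. This reflects the invariance of \eqref{FCH} under translation in $y$.

Next insert $w=w_0+a\varphi_*+a^2w_2+\cdots$ and $\sigma=\ell'(0)a^2+\cdots$ into \eqref{second}. The terms of order $a^2$ give
\[
w_2=\tfrac14\caL_0^{-1}h_0+\tfrac14\cos2\xi\,(\caL_0-4\lambda_0)^{-1}h_0 .
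\]
Projecting the terms of order $a^3$ on $\varphi_*$ gives
\[
2\lambda_0\ell'(0)=\left\langle g''(w_0)\varphi_*w_2+\tfrac16g'''(w_0)\varphi_*^3,\ \varphi_*\right\rangle ,
\]
which is \eqref{ell}.

For $g=w-w^2$, the even spectrum of $\caL_0$ lies in $\{5/4\}\cup(-\infty,-3/4]$, the function $\psi_0$ is a multiple of $\operatorname{sech}^3(y/2)$, and $h_0=-2\psi_0^2$. The fraction of $\|h_0\|_2^2$ carried by $\psi_0$ is
\[
\frac{\left(\int\operatorname{sech}^9\right)^2}{\int\operatorname{sech}^6\int\operatorname{sech}^{12}}=\frac{(35\pi/128)^2}{(16/15)(512/693)}>0.9 .
\]
The function $2/t+1/(t-5)$ equals $4/3$ at $t=5/4$ and exceeds $-3$ for $t\le-3/4$. Hence $16\lambda_0\ell_1\ge(1.2-0.3)\|h_0\|_2^2>0$. By continuity and scaling, $\ell_1>0$ also for quartic wells with $m$ large.

\subsection{The bead mass at large period}

\begin{proof}[Proof of Proposition \ref{P2}]
For a quartic well, \eqref{second} rescales to $-\Delta f=-f^3+f^2-\mu'f$ with $0<\mu'<2/9$. By \cite[Theorem 2]{LRN} there is exactly one micelle $U$, and $\ker(\Delta-g'(U))$ is spanned by $U_x$ and $U_y$. By \cite{GNN}, $U$ is bounded above and below by multiples of $(1+|z|)^{-1/2}\rme^{-\nu|z|}$. Also $g''(0)<0$.

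Let $w\in\caK_L$ with $L\to\infty$. By Lemma \ref{L4}, $w\to U$ and $M(w)\to M(U)$. We show that $M(w)>M(U)$ for large $L$. The connected set $M(\mathcal C)$ of Lemma \ref{L5} then contains an interval, and all but at most two of its points are admissible.

Put $U_j=U(x-jL,y)$, $V=\sum_{j\in\Z}U_j$, $Z=U_1+U_{-1}$ and $\phi=w-V$. All norms and integrals below are over $S_L$. We have $M(w)-M(U)=\int\phi$ and $\|\phi\|\to0$. Moreover
\[
Z\le2U,\qquad Z\le CL^{-1/2}\rme^{-\nu L+\nu|z|},\qquad\|V-U\|_2\le C\rme^{-0.4\nu L}.
\]
Call a term \emph{negligible} if it is $\caO(\rme^{-1.1\nu L})$ in $L^1\cap L^2$. Both $\sum_{|j|\ge2}U_j$ and $U_1U_{-1}$ are negligible. Hence
\[
\mathcal R:=g(V)-\sum_jg(U_j)=g''(0)UZ+\caO(U^2Z)+\text{negligible},\qquad\|\mathcal R\|_2\le C\rme^{-0.9\nu L}.
\]
The even periodic function $\phi$ solves
\[
(\Delta-g'(U))\phi=\mathcal R+\caO\big((|V-U|+|\phi|)|\phi|\big).
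\]
By Lemma \ref{L2} and the non-degeneracy of $U$, the operator on the left is uniformly invertible on even $L$-periodic functions for large $L$. So $\|\phi\|\le C\rme^{-0.9\nu L}$, and the last term is negligible.

Let $\zeta\in H^2(\R^2)$ be the radial solution of $(\Delta-g'(U))\zeta=1-g'(U)/\mu$. Then $|\zeta|+|\nabla\zeta|\le C\rme^{-\nu|z|/2}$ and $(\Delta-g'(U))(\zeta-1/\mu)=1$. Test the equation for $\phi$ with $\zeta-1/\mu$. Since $\phi_x=0$ on $\partial S_L$, the boundary term is $\caO(\rme^{-1.1\nu L})$. Also $\int\rme^{-\nu|z|/2}UZ\le CL^{-1/2}\rme^{-\nu L}$. We obtain
\[
\int\phi=-\frac{g''(0)}\mu\int UZ+\caO\left(L^{-1/2}\rme^{-\nu L}\right).
\]
On the rectangle $L/4\le x\le L/2$, $|y|\le1$, we have $UZ\ge cL^{-1}\rme^{-\nu L}$. Hence $\int UZ\ge c\,\rme^{-\nu L}$, and $\int\phi>0$ for large $L$.
\end{proof}

\end{document}
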